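\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ekin}{E_{\rm kin}}
\newcommand{\epot}{E_{\rm pot}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}

\begin{document}

\title{Stability and instability of Camm type\\ steady states in galactic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a spherically symmetric steady state of the gravitational Vlasov-Poisson system which is non-increasing in the particle energy is the unique global minimizer of the energy among its rearrangements at fixed angular momentum. It follows that all Camm states of finite mass and energy are nonlinearly stable against spherically symmetric perturbations, with no assumption of uniqueness, smallness, boundedness, or compact support. The symmetry cannot be dropped: for two families of Camm type states we prove nonlinear instability against general perturbations.
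\end{abstract}

\section{Introduction}

A galaxy in which encounters between stars are negligible is described by the Vlasov-Poisson system
\begin{equation}\label{vp}
\partial_t f+v\cdot\nabla_x f-\nabla U_f\cdot\nabla_v f=0,\qquad
U_f=-\frac1{|x|}*\rho_f,\qquad \rho_f=\int f\,dv
\end{equation}
for its phase space density $f=f(t,x,v)\ge0$, $x,v\in\R^3$. Data in $C^1_c(\R^6)$ launch global classical solutions \cite{LP,P}, which conserve the energy
\[
\cH(f):=\ekin(f)+\epot(f):=\frac12\iint|v|^2f\,dv\,dx-\frac1{8\pi}\int|\nabla U_f|^2dx .
\]
In a static, spherically symmetric potential $U_0$ the quantities
\[
E=\tfrac12|v|^2+U_0(x),\qquad L=|x\times v|^2
\]
are constant along orbits, so that $f_0=F(E,L)$ is a steady state if $U_{f_0}=U_0$. The choice of Camm \cite{C} is
\begin{equation}\label{camm}
f_0=(E_0-E-\gamma L)_+^k\,L^l,\qquad k>0,\ l>-1,\ \gamma\ge0,
\end{equation}
and a steady state is of Camm type if
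\begin{equation}\label{type}
f_0=\phi(E_0-E-\gamma L)\,L^l
\end{equation}
with an increasing function $\phi$ which vanishes on $]-\infty,0]$.

Guo and Rein \cite{GR} obtained such states as minimizers of an energy-Casimir functional and proved their nonlinear stability. Their theorem has four restrictions: $\gamma$ must be small, the exponents which control $\phi$ must be less than $l+3/2$, the minimizer must be unique or isolated, and the perturbations must be spherically symmetric. The strongest later result for anisotropic states known to us is due to Lemou, M\'ehats, and Rapha\"el \cite{LMR1}. They assume that $f_0=F(E,L)$ is continuous and compactly supported, and that $F$ is $C^1$ with $\partial_EF<0$ where it is positive. They show that $f_0$ is a \emph{local} minimizer of $\cH$ among its rearrangements and is stable against spherically symmetric perturbations. This covers the compactly supported Camm states with $l\ge0$, but neither the case $l<0$, where $f_0$ is unbounded, nor states of infinite extent.

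In the present paper we remove the first three restrictions and show that the fourth cannot be removed. Let $F$ be merely non-increasing in $E$, and let $f_0$ have finite mass and energy. We prove that $f_0$ is the unique \emph{global} minimizer of $\cH$ among its rearrangements at fixed $L$, with an explicit remainder term (Theorem~\ref{global}). Under one integrability condition, which holds for every bounded state and for every state (\ref{camm}), $f_0$ is stable against spherically symmetric perturbations (Theorem~\ref{stab}). This contains the stability theorem of \cite{LMR1}, and it yields the conclusion of \cite[Theorem~3]{GR} for all Camm states of finite mass and energy (Theorem~\ref{cammstab}). The proof uses no linearization. Each level set of $f$ at fixed $L$ behaves like a one-dimensional gas, and the total energy of these gases is convex in the reciprocal $1/r$ of their Lagrangian radii.

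Without symmetry we prove nonlinear instability, even modulo translations (Theorem~\ref{instab}). It occurs for all the minimizers of \cite{GR} with $-1/2<l<0$, however small $|l|$ and $\gamma$ are. It also occurs for the continuous, compactly supported states (\ref{camm}) with $l=0$, $0<k<1$, and sufficiently large radius. This is the radial orbit instability of the astrophysics literature, for which we know of no earlier proof on the nonlinear level. We do not classify all Camm states with respect to general perturbations, cf.\ the Final Remarks.

The paper is organized as follows. Section~2 fixes the class of steady states and bounds the potential energy. The convexity estimate for a single level set is proved in Section~3. In Section~4 we sum over the level sets, and in Section~5 we deduce stability. A non-symmetric growing mode is constructed in Section~6, and the last section passes from linear to nonlinear instability.

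We end with some references to related work and to the ideas which we use. Existence of steady states is studied in \cite{BFH}, and \cite{R} surveys the stability problem. Isotropic states $F(E)$ are stable against general perturbations under the assumptions of \cite{GR2} or \cite{LMR2}. In that setting \cite{S} dispenses with uniqueness of the minimizer, and \cite{Le,I} contain local quantitative and local uniqueness results. Slicing into ``water bags'' is classical in the linear theory \cite{DFB}, and Lemma~\ref{bath} below is the bathtub argument used in \cite{LMR1}. Convexity along Lagrangian interpolations is an idea of McCann \cite{M}; for Keller-Segel models, transport arguments identify steady states as global minimizers in \cite{CCH}. The resonance behind the instability for $l<0$ was found by Palmer and Papaloizou \cite{PP} through a formal analysis and was studied further in \cite{PPS}. The continuation argument in Section~6 is that of Guo and Lin \cite{GL}, who treat isotropic states and symmetric modes of anisotropic ones. Nonlinear instability is known for periodic BGK waves \cite{GS,Li} and for rough homogeneous equilibria \cite{BEH}.

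\section{Preliminaries; a bound for $\epot$}

A function $f$ is spherically symmetric if $f(Ox,Ov)=f(x,v)$ for $O\in{\rm SO}(3)$. It then depends only on $r=|x|$, $w=x\cdot v/r$, and $L$, and $dv\,dx=4\pi^2dr\,dw\,dL$. We put
\[
m_f(r,L):=4\pi^2\int_0^r\!\!\int f(r',w,L)\,dw\,dr',\qquad m_f(r):=\int_0^\infty m_f(r,L)\,dL,
\]
so that $\|\nabla U_f\|_2^2=4\pi\int_0^\infty m_f^2(r)r^{-2}dr$. Quantities induced by $f_0$ carry the index $0$.

\smallskip\noindent{\bf Definition.} A \emph{monotone steady state} is a spherically symmetric function $f_0=F(E,L)$, where $U_0=U_{f_0}$ and $F:\R\times]0,\infty[\to[0,\infty]$ is Borel and non-increasing in $E$, such that the mass $M$ is positive and finite and $\ekin(f_0)$, $\epot(f_0)$ are finite.

\smallskip
For $\nu>-1$ let
\[
p=p(\nu):=\frac{6\nu+9}{6\nu+7}\in\,]1,3[,\qquad
\|f\|_{(\nu)}:=\Bigl(\iint|L^{-\nu}f|^pL^\nu\,dv\,dx\Bigr)^{1/p}.
\]
Thus $\|\cdot\|_{(0)}$ is the $L^{9/7}$ norm. The following is an endpoint version of the estimates in \cite[Section~2]{GR}.

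\begin{lemma}\label{pot}
For spherically symmetric $f\in L^1(\R^6)$,
\[
\|\nabla U_f\|_2^2\le C_\nu\,\ekin(|f|)^{1/2}\,\|f\|_{(\nu)}^{3/2}.
\]
\end{lemma}

\prf We may assume $f\ge0$. Let $M_i$, $a_i$, $b_i$ be the integrals of $f$, $(L^{-\nu}f)^pL^\nu$, and $|v|^2f$ over $\{2^{i-1}<r\le2^i\}$, $i\in\mathbb Z$. We split at $|v|=P$ and use H\"older's inequality. Since $(2\nu+3)(1-1/p)=2/3$,
\[
M_i\le Ca_i^{1/p}(2^iP)^{2/3}+b_iP^{-2},
\]
and the best $P$ gives $M_i\le C2^{i/2}a_i^{3/(4p)}b_i^{1/4}$. By Young's inequality for convolutions,
\[
\int_0^\infty\frac{m_f^2}{r^2}\,dr\le C\sum_i2^{-i}\Bigl(\sum_{j\le i}M_j\Bigr)^2
\le C\sum_i2^{-i}M_i^2\le C\Bigl(\sum_ia_i^{3/p}\Bigr)^{1/2}\Bigl(\sum_ib_i\Bigr)^{1/2}.
\]
The assertion follows because $3/p\ge1$. \prfe

\section{Slicing and matching}

Let $a=(L,s)\in\,]0,\infty[^2$ and $d\mu(a):=4\pi^2dL\,ds$. For spherically symmetric $f\ge0$ define
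\[
\Omega_a(f):=\{(r,w)\mid f(r,w,L)>s\}.
\]
Let $A_f(a)$ be the area of this slice and $\sigma^f_a(r)$ the length of its section at $r$. For a function $\sigma\ge0$ on $]0,\infty[$ we put
\[
K_a(\sigma):=\int_0^\infty\Bigl(\frac{\sigma^3}{24}+\frac{L\sigma}{2r^2}\Bigr)dr .
\]
Among sets of length $\sigma$ the centered interval minimizes $\int\frac12w^2dw$, with value $\sigma^3/24$. Hence
\begin{equation}\label{kin}
\ekin(f)\ge\int K_a(\sigma_a^f)\,d\mu(a).
\end{equation}

Fix a monotone steady state $f_0$, and let $e(a):=\sup\{E\mid F(E,L)>s\}$ and $\Psi(r):=U_0(r)+L/(2r^2)$. Up to a null set, $\Omega_a(f_0)=\{E<e(a)\}$. Thus
\begin{equation}\label{sigma0}
(\sigma^0_a)^2=8\,(e(a)-\Psi)_+,
\end{equation}
and (\ref{kin}) is an equality for $f_0$. For almost every $a$ the area $A_0(a)$ is finite. Since $\Psi\le-c/r$ for large $r$, this forces $e(a)<0$. Moreover, $\Psi\in C^1(]0,\infty[)$, $\Psi(0+)=\infty$, $\Psi(\infty)=0$, and $r^2\Psi'=m_0(r)-L/r$ is strictly increasing. So if $0<A_0(a)<\infty$, then $\{\sigma_a^0>0\}=\,]r_-,r_+[$ with $0<r_-<r_+<\infty$.

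The key estimate compares such a slice with any other one of the same area.

\begin{lemma}\label{slice}
Let $0<A_0(a)<\infty$, and let $\sigma\ge0$ satisfy $\int\sigma\,dr=A_0(a)$ and $K_a(\sigma)<\infty$. Put $N(r):=\int_0^r\sigma$ and $N^0(r):=\int_0^r\sigma_a^0$. On the interval $J:=\{0<N<A_0(a)\}$ define $\bar r=\bar r(r)$ and $\eta=\eta(r)$ by
\[
N^0(\bar r)=N(r),\qquad \eta:=\frac1r-\frac1{\bar r}.
\]
Then
\begin{gather}
K_a(\sigma)-K_a(\sigma^0_a)\ge\int_J\Bigl(m_0(\bar r)\,\eta+\frac L2\eta^2\Bigr)\sigma\,dr,\label{one}\\
\int_0^\infty|N-N^0|\,\frac{dr}{r^2}\le\int_J|\eta|\,\sigma\,dr.\label{w1}
\end{gather}
\end{lemma}

\prf The map $\bar r$ is locally absolutely continuous, $\sigma_a^0(\bar r)\,\bar r'=\sigma$ a.e., and $\bar r$ carries $\sigma\,dr$ to $\sigma_a^0dr$. Put
\[
q:=\bar r',\qquad\theta:=\bar r/r,\qquad\xi:=\bar r^2\eta,\qquad P:=\sigma^0_a(\bar r)^3/12 .
\]
Then $\xi'=(2\theta-1)q-\theta^2$, and (\ref{sigma0}) gives $P'=-\Psi'(\bar r)\,\sigma$. Since $q\ge0$,
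\[
q^3-q-2\xi'=q(q-1)^2+2(q-\theta)^2\ge0 .
\]
We multiply by $P/2$ and obtain
\[
\frac{\sigma^3}{24}-\frac{\sigma_a^0(\bar r)^3\,\bar r'}{24}\ge P\xi'
=(P\xi)'+\Bigl(m_0(\bar r)-\frac L{\bar r}\Bigr)\eta\,\sigma .
\]
The last term is integrable because $r_-\le\bar r\le r_+$ and $\int(1+r^{-2})\sigma\,dr<\infty$. At both ends of $J$ we have $P\to0$, and $\xi$ is bounded unless the end point is $r=0$. In that case $\xi=O(1/r)$, while $P\le CN(r)\le Cr^2K_a(\sigma)$. So $P\xi$ vanishes at both ends. We integrate over $J$ and add the identity
\[
\int\frac{L(\sigma-\sigma_a^0)}{2r^2}\,dr=\frac L2\int_J\Bigl(\frac1{r^2}-\frac1{\bar r^2}\Bigr)\sigma\,dr
=\int_J\Bigl(\frac{L\eta}{\bar r}+\frac L2\eta^2\Bigr)\sigma\,dr
\]
to get (\ref{one}). Finally, $N(t)-N^0(t)=\int_J(1_{r\le t}-1_{\bar r\le t})\,\sigma\,dr$ and $\int_0^\infty|1_{r\le t}-1_{\bar r\le t}|\,t^{-2}dt=|\eta|$, which proves (\ref{w1}). \prfe

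\section{Minimizers of $\cH$}

We minimize $\cH$ over the set
\[
\cF(f_0):=\bigl\{f\ge0\mid f\text{ spherically symmetric},\ \ekin(f)<\infty,\ A_f\le A_0\ \mu\text{-a.e.}\bigr\}.
\]
It contains all rearrangements of $f_0$ at fixed $L$ of finite kinetic energy, that is, the case $A_f=A_0$. Allowing smaller areas will take care of perturbations which are not rearrangements.

\begin{lemma}\label{bath}
Let $(f_n)\subset\cF(f_0)$, $\cH(f_n)\to\cH(f_0)$, and $\|\nabla U_{f_n}-\nabla U_0\|_2\to0$. Then $\|f_n-f_0\|_1\to0$.
\end{lemma}

\prf Expanding the potential energy gives
\[
\iint E\,(f_n-f_0)\,dv\,dx=\cH(f_n)-\cH(f_0)+\frac1{8\pi}\|\nabla U_{f_n}-\nabla U_0\|_2^2\to0 .
\]
Slices with $A_0(a)=0$ do not contribute. For the others write $\Omega=\Omega_a(f_n)$, $\Omega^0=\Omega_a(f_0)$, and $e=e(a)<0$. Then
\[
\int_\Omega E-\int_{\Omega^0}E=\int_{\Omega\setminus\Omega^0}(E-e)+\int_{\Omega^0\setminus\Omega}(e-E)+e\,(A_{f_n}-A_0)\ge\int_{\Omega^0\setminus\Omega}(e-E).
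\]
The set $\{(a,r,w)\mid(r,w)\in\Omega_a(f_0)\}$ has finite measure $M$, and $e-E>0$ a.e.\ on it. Therefore $\|(f_0-f_n)_+\|_1=\int|\Omega^0\setminus\Omega|\,d\mu\to0$. Since $\|f_n\|_1\le M$, the assertion follows. \prfe

\begin{theorem}\label{global}
Let $f_0$ be a monotone steady state. Every $f\in\cF(f_0)$ has finite potential energy, and
\begin{equation}\label{main}
\cH(f)-\cH(f_0)\ge\frac1{2M}\Bigl(\int_0^\infty\!\!\int_0^\infty\sqrt L\,\bigl|m_f(r,L)-m_0(r,L)\bigr|\,\frac{dr}{r^2}\,dL\Bigr)^2 .
\end{equation}
The state $f_0$ is the only minimizer of $\cH$ in $\cF(f_0)$.
\end{theorem}

\prf Let $\sigma=(\sigma_a)$ be a jointly measurable family of nonnegative functions, not necessarily induced by some $f$. With $N_a(r):=\int_0^r\sigma_a$ we put
\begin{gather*}
K(\sigma):=\int K_a(\sigma_a)\,d\mu,\qquad
W(\sigma):=\frac12\int_0^\infty\Bigl(\int N_a(r)\,d\mu\Bigr)^2\frac{dr}{r^2},\\
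X(\sigma):=\int\sqrt L\int_0^\infty|N_a-N_a^0|\,\frac{dr}{r^2}\,d\mu .
\end{gather*}
We claim that if $K(\sigma)<\infty$ and $\int\sigma_a\,dr\le A_0(a)$ a.e., then
\begin{equation}\label{relax}
K(\sigma)\ge\cH(f_0)+W(\sigma)+\frac{X(\sigma)^2}{2M}.
\end{equation}

Assume first that $\int\sigma_a\,dr=A_0(a)$ a.e., and define $\bar r$ and $\eta$ on each slice as in Lemma~\ref{slice}. The measure $d\omega:=\sigma_a(r)\,dr\,d\mu(a)$ has mass $M$. Its image under $\bar r$ is $dm_0$, which has no atoms. If $(r_i,\bar r_i)$, $i=1,2$, denote two copies of these variables, then by symmetry
\[
W(\sigma)=\frac12\iint\frac{d\omega_1\,d\omega_2}{\max(r_1,r_2)}
=\iint_{\bar r_2<\bar r_1}\frac{d\omega_1\,d\omega_2}{\max(r_1,r_2)}\le\int\frac{m_0(\bar r)}r\,d\omega .
\]
In the same way $W(\sigma^0)=\int m_0(\bar r)\,\bar r^{-1}d\omega$. We add $\int m_0(\bar r)\,\bar r^{-1}\sigma_a\,dr+K_a(\sigma_a^0)$ to both sides of (\ref{one}), so that all terms are nonnegative, and integrate in $a$:
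\[
K(\sigma)+W(\sigma^0)\ge K(\sigma^0)+W(\sigma)+\frac12\int L\eta^2d\omega .
\]
Now $K(\sigma^0)-W(\sigma^0)=\cH(f_0)$, and $X(\sigma)^2\le M\int L\eta^2d\omega$ by (\ref{w1}) and the Cauchy-Schwarz inequality. This is (\ref{relax}).

In general we place the missing area far out. For $b>1$ and $A_0(a)>0$ let
\[
\sigma_a^b(r):=\sigma_a(r)+\Bigl(1-\frac{N_a(\infty)}{A_0(a)}\Bigr)\frac1b\,\sigma_a^0\Bigl(\frac rb\Bigr).
\]
This family has the areas $A_0$, and $W(\sigma^b)\ge W(\sigma)$. The added term is $O(b^{-2/3})$ in $L^3(dr\,d\mu)$ and contributes $O(b^{-2})$ to the second term in $K$, so $K(\sigma^b)\to K(\sigma)$ as $b\to\infty$. By Fatou's lemma $\liminf X(\sigma^b)\ge X(\sigma)$, and (\ref{relax}) follows.

For $\sigma=\sigma^f$ we have $K(\sigma)\le\ekin(f)$ and $W(\sigma)=-\epot(f)$. Since $m_f(r,L)=4\pi^2\int N_{(L,s)}(r)\,ds$, the double integral in (\ref{main}) is at most $X(\sigma)$. This proves (\ref{main}). If $\cH(f)=\cH(f_0)$, then $m_f=m_0$, and Lemma~\ref{bath} applied to the constant sequence gives $f=f_0$. \prfe

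For minimizing sequences we use the norm
\[
\|f\|_*:=\iint(1+|v|^2)\,|f|\,dv\,dx+\|f\|_{(\nu)} .
\]

\begin{theorem}\label{seq}
Let $f_0$ be a monotone steady state with $\|f_0\|_{(\nu)}<\infty$ for some $\nu>-1$. Then $\|f_n-f_0\|_*\to0$ for every minimizing sequence $(f_n)\subset\cF(f_0)$ of $\cH$.
\end{theorem}

\prf Since $\|f\|_{(\nu)}^p=\int ps^{p-1}L^{\nu(1-p)}A_f\,d\mu$, we have
\[
\|1_{L<\epsilon}f_n\|_{(\nu)}\le\|1_{L<\epsilon}f_0\|_{(\nu)},\qquad0<\epsilon\le\infty .
\]
By Lemma~\ref{pot}, $\ekin(f_n)$ is bounded. We split $f_n-f_0$ at $L=\epsilon$. The mass function of the part with $L\ge\epsilon$ is bounded by $M$ in modulus, so (\ref{main}) controls its field. Lemma~\ref{pot} applies to the other part. Together,
\[
\|\nabla U_{f_n}-\nabla U_0\|_2^2\le C\epsilon^{-1/2}\bigl(\cH(f_n)-\cH(f_0)\bigr)^{1/2}+C\|1_{L<\epsilon}f_0\|_{(\nu)}^{3/2}.
\]
Letting $n\to\infty$ and then $\epsilon\to0$ shows that the fields converge in $L^2$. Hence $\ekin(f_n)\to\ekin(f_0)$, and $f_n\to f_0$ in $L^1$ by Lemma~\ref{bath}. Also $\|f_n\|_{(\nu)}\le\|f_0\|_{(\nu)}$. Along subsequences which converge a.e., the lemma of Riesz and Scheff\'e now gives convergence in both weighted norms. \prfe

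\section{Dynamical stability}

\begin{theorem}\label{stab}
Let $f_0$ be a monotone steady state with $\|f_0\|_{(\nu)}<\infty$ for some $\nu>-1$. For every $\epsilon>0$ there is $\delta>0$ with the following property. If $0\le f(0)\in C^1_c(\R^6)$ is spherically symmetric and
\[
\|f(0)-f_0\|_1+\|f(0)-f_0\|_{(\nu)}<\delta,\qquad\cH(f(0))<\cH(f_0)+\delta,
\]
then the solution of (\ref{vp}) satisfies
\[
\|f(t)-f_0\|_*+\|\nabla U_{f(t)}-\nabla U_0\|_2<\epsilon,\qquad t\ge0 .
\]
\end{theorem}

\prf Let $g_n$ be data as above with $\delta=1/n$, and let $f_n$ be the corresponding solution at an arbitrary time $t_n$. By Lemma~\ref{pot} it suffices to show that $\|f_n-f_0\|_*\to0$. We have $f_n=g_n\circ Z_n$, where the characteristic flow $Z_n$ preserves Lebesgue measure and $L$ and commutes with rotations. Thus $\|f_n\|_{(\nu)}$ is bounded, and so is $\ekin(f_n)$, by Lemma~\ref{pot} and conservation of energy. We write
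\[
f_n=\tilde f_n+h_n,\qquad\tilde f_n:=\min(g_n,f_0)\circ Z_n,\qquad h_n:=(g_n-f_0)_+\circ Z_n .
\]
Then $\tilde f_n\in\cF(f_0)$ and $\|h_n\|_1+\|h_n\|_{(\nu)}\to0$. By Lemma~\ref{pot}, $\|\nabla U_{h_n}\|_2\to0$, so that
\[
\cH(\tilde f_n)+\ekin(h_n)=\cH(f_n)+o(1)\le\cH(f_0)+o(1).
\]
By Theorem~\ref{global}, $\ekin(h_n)\to0$ and $(\tilde f_n)$ is a minimizing sequence. Theorem~\ref{seq} completes the proof. \prfe

Next we recover the form of stability used in \cite{GR}. Let $l>-1$ and $\gamma\ge0$.

\smallskip\noindent{\bf Assumptions on $Q$:} $Q\in C^1([0,\infty[)$ is strictly convex, $Q(0)=Q'(0)=0$, and $Q(q)\ge c\,q^{p(l)}$ for large $q$, with some $c>0$.

\smallskip\noindent These conditions are weaker than (Q1)--(Q4) in \cite{GR}. Let $f_0$ be of the form (\ref{type}) with $\phi=(Q')^{-1}$ on $[0,\infty[$. With $q=L^{-l}f$ and $q_0=L^{-l}f_0$ we define
\begin{gather*}
\cP(f):=\ekin(f)+\iint\bigl(Q(q)L^l+\gamma Lf\bigr)dv\,dx,\qquad\cD:=\cP+\epot,\\
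d(f,f_0):=\iint\bigl[Q(q)-Q(q_0)+(E+\gamma L-E_0)(q-q_0)\bigr]L^l\,dv\,dx .
\end{gather*}
If $f$ and $f_0$ have the same mass, then
\begin{equation}\label{dd}
\cD(f)-\cD(f_0)=d(f,f_0)-\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2 .
\end{equation}

\begin{theorem}\label{cammstab}
Let $Q$ be as above, and let $f_0$ be any steady state of this form with finite mass $M>0$ and finite kinetic and potential energy. For every $\epsilon>0$ there is $\delta>0$ such that for each spherically symmetric $0\le f(0)\in C^1_c(\R^6)$ of mass $M$,
\[
d(f(0),f_0)+\frac1{8\pi}\|\nabla U_{f(0)}-\nabla U_0\|_2^2<\delta
\]
implies
\[
d(f(t),f_0)+\frac1{8\pi}\|\nabla U_{f(t)}-\nabla U_0\|_2^2<\epsilon,\qquad t\ge0 .
\]
This applies to every Camm state (\ref{camm}) of finite mass and finite kinetic and potential energy.
\end{theorem}

\prf The state $f_0$ is monotone, and $e(a)<0$ a.e.\ implies $E_0\le0$. Since $Q(q_0)\le q_0Q'(q_0)$, we have $Q(q_0)L^l+\gamma Lf_0\le|U_0|f_0$, so $\cP(f_0)<\infty$. The inequality
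\begin{equation}\label{dom}
q^{p(l)}\le C\,(q+Q(q)),\qquad q\ge0,
\end{equation}
shows that $\|f_0\|_{(l)}<\infty$.

Let $g_n$ be data as in the theorem with $\delta=1/n$. The integrand in $d$ is a nonnegative convex function of $q$ which vanishes only at $q_0$. So $g_n\to f_0$ a.e.\ along a subsequence of any given subsequence. By (\ref{dd}), $\cP(g_n)\to\cP(f_0)$, and the masses are equal. By Fatou's and Scheff\'e's lemmas the functions $g_n$, $|v|^2g_n$, and $Q(L^{-l}g_n)L^l$ converge in $L^1$. With (\ref{dom}) this gives $\|g_n-f_0\|_{(l)}\to0$, and clearly $\cH(g_n)\to\cH(f_0)$. By Theorem~\ref{stab} the fields of the solutions converge to $\nabla U_0$ in $L^2$, uniformly in $t$. As $\cD$ is conserved, (\ref{dd}) shows that $d$ tends to zero uniformly as well.

The ansatz (\ref{camm}) corresponds to $Q(q)=\frac k{k+1}q^{1+1/k}$, which is admissible if $k\le3l+7/2$. It remains to see that this inequality always holds. By Theorem~\ref{global} the energy of $f_0(x/b,bv)$ is minimal at $b=1$, whence $\epot(f_0)=-2\ekin(f_0)$ and $\iint Ef_0=-3\ekin(f_0)$. Let $z:=E_0-E-\gamma L$. Integrating ${\rm div}_v(v\,z_+^{k+1}L^l)$ we find
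\[
(k+1)\iint(|v|^2+2\gamma L)f_0=(2l+3)\iint zf_0\le3(2l+3)\,\ekin(f_0).
\]
Thus $2(k+1)\le3(2l+3)$, as desired. \prfe

\section{Growing modes}

From now on the perturbations need not be spherically symmetric.

\smallskip\noindent{\bf Assumptions on $f_0$:} $f_0\ne0$ is a spherically symmetric steady state of the form (\ref{type}) with $-1/2<l\le0$, $\gamma\ge0$, $E_0<0$, and $U_0$ bounded. Moreover, $\phi\in C(\R)\cap C^1(]0,\infty[)$ and $\phi'>0$ on $]0,\infty[$.

\smallskip\noindent{\bf Remark:} The minimizers of \cite{GR} with $-1/2<l<0$ satisfy these assumptions. Only the boundedness of $U_0$ is not stated there. Their condition (Q1) gives $\rho_0\le Cr^{2l}|U_0|^{n_1}$ with $n_1<2l+3$. A bound $|U_0|\le Cr^{-b}$ near zero with $0<b\le1$ therefore improves to any positive exponent larger than $n_1b-2l-2$. Starting from $b=1$ one reaches a bounded potential in finitely many steps.

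\smallskip
The support of $f_0$ is compact, with spatial radius $R$ given by $U_0(R)=E_0$. We write $z:=E_0-E-\gamma L$, $y:=E_0-U_0$, and $\mathbf n:=x\times v/\sqrt L$. For $j>-1$, $r<R$, and $G\ge0$ vanishing on $]-\infty,0]$, a change of variables yields
\begin{equation}\label{vint}
\int G(z)L^jdv=\frac{c_j\,r^{2j}}{(1+2\gamma r^2)^{j+1}}\int_0^{y(r)}G(y(r)-s)\,s^{j+1/2}ds .
\end{equation}
Hence $\rho_0$ is continuous on $]0,\infty[$ and strictly decreasing on $]0,R]$, and $\rho_0\le Cr^{2l}$. The weights
\[
\alpha:=\phi'(z)L^l,\qquad\beta:=2\gamma\phi'(z)L^{l+1/2}+2|l|\phi(z)L^{l-1/2}
\]
are nonnegative functions of $E$ and $L$, and
\begin{equation}\label{grad}
\nabla_vf_0=-\alpha\,v-\beta\,\mathbf n\times x,\qquad
\int\alpha\,dv\le Cr^{2l},\qquad\int\beta\,dv\le Cr^{2l-1}.
\end{equation}
The bounds follow from (\ref{vint}) and $l>-1/2$. Since also $|\nabla_xf_0|\le C(\alpha+\beta)$, we have $f_0\in W^{1,1}(\R^6)$.

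The characteristic flow of $U_0$ is $C^1$ on $\{L>0\}$. It induces a strongly continuous group $S_0(t)$ of isometries on $L^1(\R^6)$ with generator $-T$, where $T=v\cdot\nabla_x-\nabla U_0\cdot\nabla_v$. The linearization of (\ref{vp}) reads
\[
\partial_th=-Th+\cA h,\qquad\cA h:=\nabla U_h\cdot\nabla_vf_0 .
\]

\begin{lemma}\label{compact}
The operator $\cA$ is compact on $L^1(\R^6)$.
\end{lemma}

\prf We have $\cA h=\int k_{x'}\,\rho_h(x')\,dx'$ with $k_{x'}:=|x-x'|^{-3}(x-x')\cdot\nabla_vf_0$. By (\ref{grad}), $\int|\nabla_vf_0|\,dv\le Cr^{2l}1_{r\le R}$, and this lies in $L^q$ for some $q>3$. Hence $x'\mapsto k_{x'}\in L^1(\R^6)$ is continuous and vanishes at infinity. The closed, absolutely convex hull of its range is compact and contains the image of the unit ball. \prfe

Let $S(t)$ be the group generated by $-T+\cA$. To find a growing mode we need some facts about orbits $(X(t),V(t))$. Consider a non-circular orbit with $L>0$ and $z>0$, in polar coordinates $(r(t),\vartheta(t))$ in its plane, with a pericenter at $t=0$ and $\vartheta(0)=0$. Then $r$ is even with minimal period $\tau=\tau(E,L)$, $\vartheta$ is odd, and $\vartheta(t+\tau)=\vartheta(t)+\Theta$ with $\Theta=\Theta(E,L)$. We fix $\chi_0\in C_c^\infty(]1/4,3/4[)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[1/3,1/2]$, put $\chi(r):=\chi_0(r/R)$, and expand
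\begin{equation}\label{fourier}
\chi(r(t))\,e^{2i\vartheta(t)}=\sum_{j\in\mathbb Z}b_je^{i\omega_jt},\qquad\omega_j:=\frac{2(\Theta-j\pi)}\tau .
\end{equation}
Averages over a radial period are denoted by $\langle\cdot\rangle$.

\begin{lemma}\label{orbits}
\begin{itemize}
\item[\rm(a)] $\pi<\Theta<2\pi$ and $\tau\le2\pi(R^3/M)^{1/2}$. For each $L_0>0$ there is $c>0$ such that $\Theta\le2\pi-c$ if $L\ge L_0$.
\item[\rm(b)] For $0<r_0<R/4$ let
\[
\delta:=\sqrt L\,\Bigl(\int_{|t|\le\tau/2,\ r(t)\le r_0}\frac{m_0(r)}{r^3|V|^2}\,dt+\frac\tau{r_0^2}\Bigr).
\]
Then $\Theta-\pi\le\delta$, and $\delta\le1$ implies $|b_1|\ge\langle\chi\rangle/2$.
\end{itemize}
\end{lemma}

\prf (a) As a function of $\vartheta$, $u=1/r$ satisfies $u''+u=m_0/L$ and $u'^2+u^2=2(E-U_0)/L$. Hence $\zeta_1:=u'$ and $\zeta_2:=(u^2)'$ solve
\[
\zeta_1''+\Bigl(1+\frac{4\pi r^4\rho_0}L\Bigr)\zeta_1=0,\qquad
\zeta_2''+\Bigl(4-\frac{r\,(3m_0-4\pi r^3\rho_0)}L\Bigr)\zeta_2=0 .
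\]
Both have consecutive zeros at $0$ and $\Theta/2$. On the orbit $\rho_0>0$, and $3m_0>4\pi r^3\rho_0$ because $\rho_0$ decreases. Sturm's comparison theorem gives $\pi/2<\Theta/2<\pi$. If $L\ge L_0$, then $r\ge\sqrt L/|V|\ge c$ and $y\ge L/(2R^2)$. So $r^4\rho_0/L$ is bounded from below, which gives the uniform bound. Finally, $\ddot X=-m_0r^{-3}X$ and $m_0r^{-3}\ge M/R^3$. By Sturm's theorem, applied to $r\sin\vartheta$, the angle reaches $2\pi$ within the time $2\pi(R^3/M)^{1/2}$.

(b) The direction of $V$ turns at the rate $\sqrt L\,m_0/(r^3|V|^2)$, and the angle from $X$ to $V$ stays in $]0,\pi[$. So during the time interval in which $r\le r_0$, the angle $\vartheta$ grows by at most $\pi$ plus the first term of $\delta$. Outside this interval $\dot\vartheta\le\sqrt L/r_0^2$. Thus $\Theta\le\pi+\delta$. If $0\le t\le\tau/2$ and $r(t)\ge r_0$, then $0\le\Theta-2\vartheta(t)\le\delta$, and
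\[
2\vartheta(t)-\omega_1t-\pi=(2\vartheta(t)-\Theta)+(\Theta-\pi)(1-2t/\tau)\in[-\delta,\delta].
\]
By symmetry in $t$, $b_1=\langle\chi\cos(2\vartheta-\omega_1t)\rangle\le-\langle\chi\rangle\cos\delta$. \prfe

We call a function even if it is invariant under $(x,v)\mapsto(-x,-v)$. Define
\[
I_+:=\iint\frac{\beta\tau^2|b_1|^2}{\Theta-\pi}\,dE\,dL,\qquad
I_-:=\iint\frac{\beta\tau^2\langle\chi^2\rangle}{2\pi-\Theta}\,dE\,dL .
\]
Only orbits which meet $\supp\chi$ contribute, and these have $E\ge U_0(R/4)$.

\begin{lemma}\label{crit}
There is a constant $C_0$, depending only on $\chi_0$, such that the following holds. If $I_-<\infty$ and $I_+>I_-+C_0R$, then $-T+\cA$ has an eigenvalue $\lambda>0$ with a real, even eigenfunction $h\in L^1(\R^6)$ which vanishes where $f_0=0$ and satisfies $\iint h=0$.
\end{lemma}

\prf Rotating $(x,v)$ about the axis $\mathbf n$ defines a flow which preserves Lebesgue measure, $E$, and $L$, and which commutes with the characteristic flow. Let $\cR$ be its generator, so that $\cR\psi=(\mathbf n\times x)\cdot\nabla\psi$ for $\psi=\psi(x)$. Both $T$ and $\cR$ are skew-adjoint in the $L^2$ spaces with weights $\alpha$ and $\beta$, whose scalar products we denote by $(\cdot,\cdot)_\alpha$ and $(\cdot,\cdot)_\beta$. Let $Y$ be the Hilbert space of real, even functions in $\dot H^1(\R^3)$, with norm $\|\nabla\psi\|_2$. For $\lambda>0$ put
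\[
a_\lambda(\psi,\tilde\psi):=\bigl(\psi-\lambda(\lambda+T)^{-1}\psi,\tilde\psi\bigr)_\alpha+\bigl((\lambda+T)^{-1}\cR\psi,\tilde\psi\bigr)_\beta .
\]
By (\ref{grad}), $\nabla\psi\cdot\nabla_vf_0\in L^1(\R^6)$ for $\psi\in Y$, and
\begin{equation}\label{mode}
h:=(\lambda+T)^{-1}(\nabla\psi\cdot\nabla_vf_0)\quad\text{satisfies}\quad
\int\rho_h\tilde\psi\,dx=-a_\lambda(\psi,\tilde\psi)
\end{equation}
for even test functions $\tilde\psi$.

Since $2l-1>-2$, the inequalities of Hardy and Rellich's theorem show that $Y$ embeds compactly into both weighted spaces. Moreover, $\|\cR\psi\|_\beta\le C\|\nabla\psi\|_2$ because $2l+1>0$. So $a_\lambda$ is a compact form on $Y$, and it is norm continuous in $\lambda$. It tends to zero in norm as $\lambda\to\infty$, since $\lambda(\lambda+T)^{-1}$ converges strongly to the identity and the embeddings are compact. It is symmetric: taking adjoints changes the signs of $T$ and $\cR$, and the reflection $v\mapsto-v$ changes them back while fixing $\alpha$, $\beta$, and functions of $x$. Hence
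\[
\Lambda(\lambda):=\sup\{4\pi a_\lambda(\psi,\psi)\mid\psi\in Y,\ \|\nabla\psi\|_2=1\}
\]
is continuous, and $\Lambda(\infty)=0$.

We claim that $\Lambda(\lambda)>1$ for small $\lambda$. Take $\psi:=\chi(r)\,x_1x_2/r^2$, for which $\|\nabla\psi\|_2^2=CR$. The first term in $a_\lambda(\psi,\psi)$ is nonnegative because $\lambda(\lambda+T)^{-1}$ is a contraction. To compute the second we use the coordinates $E$, $L$, $t\in[0,\tau[$, and $O\in{\rm SO}(3)$, where $O$ is the orientation of the orbit. In these, $dv\,dx=4\pi^2dE\,dL\,dt\,dO$ with normalized Haar measure $dO$. Along an orbit,
\[
\psi=\chi\,\bigl(Y_0+{\rm Re}(Y_2e^{2i\vartheta})\bigr),\qquad\cR\psi=\chi\,{\rm Re}(2iY_2e^{2i\vartheta}),
\]
where $Y_0$ and $Y_2$ depend only on $O$. Turning the orbit in its plane by an angle $\theta$ fixes $Y_0$ and multiplies $Y_2$ by $e^{2i\theta}$. Thus $Y_0Y_2$ and $Y_2^2$ have mean zero, and (\ref{fourier}) gives
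\[
\int\!\!\int_0^\tau\psi(t)\,\cR\psi(t-s)\,dt\,dO=\tau\int|Y_2|^2dO\,\sum_j|b_j|^2\sin(\omega_js).
\]
We multiply by $e^{-\lambda s}$ and integrate over $s>0$. With an absolute constant $c_*>0$,
\[
a_\lambda(\psi,\psi)\ge c_*\iint\beta\tau\sum_j\frac{|b_j|^2\omega_j}{\lambda^2+\omega_j^2}\,dE\,dL .
\]
By Lemma~\ref{orbits}(a), $\omega_j>0$ for $j\le1$, and $\omega_j\le-2(2\pi-\Theta)/\tau$ for $j\ge2$. We drop the terms with $j\le0$, use monotone convergence for $j=1$, and use $\sum|b_j|^2=\langle\chi^2\rangle$ for $j\ge2$. The result is
\[
\liminf_{\lambda\to0}a_\lambda(\psi,\psi)\ge\frac{c_*}2(I_+-I_-),
\]
which proves the claim for a suitable $C_0$.

Hence $\Lambda(\lambda)=1$ for some $\lambda>0$. By compactness there is $\psi\in Y\setminus\{0\}$ with $\int\nabla\psi\cdot\nabla\tilde\psi\,dx=4\pi a_\lambda(\psi,\tilde\psi)$ for all $\tilde\psi\in Y$. The function $h$ in (\ref{mode}) is even, vanishes where $f_0=0$, and has integral zero. It satisfies $\Delta\psi=4\pi\rho_h$. So $h\ne0$, $\psi=U_h$, and $(\lambda+T)h=\cA h$. \prfe

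For the case $l=0$ we need uniform information on very extended states. The scaling $f\mapsto b^2c\,f(bx,cv)$ with $b^2c^{2k+1}=1$ preserves steady states, the form (\ref{camm}) with $l=0$, and the number $\gamma R^2$. With a change of time scale it also preserves solutions of (\ref{vp}). So for $\gamma>0$ we may assume $\gamma=1/2$. By (\ref{vint}) the compactly supported states then correspond to those solutions of Matukuma's equation
\begin{equation}\label{mat}
y''+\frac2ry'=-\frac{c_k\,y_+^n}{1+r^2},\qquad y(0)>0,\quad y'(0)=0,\qquad n:=k+\frac32,
\end{equation}
which have a zero $R$. The structure of its solutions is known \cite{Y}; we prove the little that we need.

\begin{lemma}\label{family}
Let $0<k<1$, $l=0$, $\gamma=1/2$. There are steady states (\ref{camm}) with arbitrarily large finite radius $R$. All those with $1\le R<\infty$ satisfy
\[
c\min(r^3,1)\le m_0(r)\le C\min(r^3,1),\qquad r>0,
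\]
with constants $c,C>0$ depending only on $k$.
\end{lemma}

\prf As long as $y>0$, the function $\zeta:=-ry'/y$ solves
\[
r\zeta'=\zeta^2-\zeta+c_ky^{n-1}\frac{r^2}{1+r^2},\qquad\zeta(0)=0,
\]
and $\zeta\to\infty$ at a zero of $y$. Define $y_1$ by $c_ky_1^{n-1}=3/16$. Where $y<y_1$, the function $\zeta$ cannot cross the value $3/4$ from below. So if $y$ has a zero, then $\zeta>3/4$ wherever $0<y<y_1$, and in particular $y(0)\ge y_1$. As $y(0)\to\infty$, the function $y(0)^{-1}y(y(0)^{(1-n)/2}r)$ converges to a Lane-Emden function of index $n<5$, which has a simple zero. Thus $R$ is finite for large $y(0)$ and tends to $0$. The set of values $y(0)$ with finite $R$ is open, and by continuous dependence $R\to\infty$ at its positive infimum.

Now let $1\le R<\infty$, so that $y_1\le y(0)\le C$. Then $m_0\le Cr^3$, and $y\ge y_1/2$ on a fixed neighborhood of $0$, which gives the lower bound. As long as $y\ge y_1$ and $r\ge1$ we have $m_0\ge cr$ and $y\le y(0)-c\ln r$. Hence $y<y_1$ beyond a fixed radius. There $\zeta>3/4$ implies $y\le Cr^{-3/4}$. Since $m_0'\le c_ky_+^n$ and $3n/4>1$, the mass is bounded. \prfe

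\begin{theorem}\label{growing}
The conclusion of Lemma~\ref{crit} holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] $f_0$ satisfies the assumptions of this section, and $-1/2<l<0$.
\item[\rm(ii)] $f_0$ is a compactly supported Camm state (\ref{camm}) with bounded potential, $l=0$, $0<k<1$, and $\gamma R^2\ge C_k$, where $C_k>0$ depends only on $k$.
\end{itemize}
\end{theorem}

\prf We consider only orbits which meet $\supp\chi$. Along them
\begin{equation}\label{speed}
|V|^2\ge2\bigl(U_0(R/4)-U_0(r)\bigr),\qquad\frac{d^2}{dt^2}\frac{r^2}2=|V|^2-\frac{m_0}r .
\end{equation}

(i) Since $m_0/r\to0$ as $r\to0$, we can choose $r_0$ so small that $|V|^2-m_0/r\ge c>0$ for $r\le r_0$. In the integral which defines $\delta$ we then have $r(t)^2\ge ct^2$, so the integrand is at most $C|t|^{2l}$. As $2l>-1$ and $\tau\le C$, we get $\delta\le C\sqrt L$. By Lemma~\ref{orbits}, $2\pi-\Theta$ is bounded away from zero, for small as well as for large $L$. Thus $I_-\le C\|\chi\|_\beta^2<\infty$.

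Let $E$ vary in a compact subinterval of $]U_0(R/2),E_0[$ and let $L$ be small. Then the orbit crosses $[R/3,R/2]$ with bounded speed, so that $\tau|b_1|\ge\tau\langle\chi\rangle/2\ge c$. Moreover, $\beta\ge cL^{l-1/2}$ and $\Theta-\pi\le C\sqrt L$. Hence, for some $L_0>0$,
\[
I_+\ge c\int_0^{L_0}L^{l-1}dL=\infty .
\]

(ii) We normalize $\gamma=1/2$ and let $R$ be large. All constants are independent of $R$. By Lemmas~\ref{orbits} and~\ref{family} and by (\ref{speed}),
\[
0<\frac L2<E_0-E\le\frac CR,\qquad\tau\le CR^{3/2},\qquad|V|^2\ge\frac c{1+r}\ \text{ for }r\le r_0:=\frac R8 .
\]
The integrand in $\delta$ is therefore at most $C(1+r)^{-2}$. For a small fixed $r_1$, the second relation in (\ref{speed}) shows that the time spent in $\{r\le r_1\}$ during one period is bounded. On $[r_1,r_0]$ we have $\dot r^2=|V|^2-L/r^2\ge c/(1+r)$. Thus
\[
\delta\le C\sqrt L\,\Bigl(1+\int_0^\infty(1+r)^{-3/2}dr+R^{-1/2}\Bigr)\le C\sqrt L\le1 .
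\]
In particular $2\pi-\Theta\ge2$. Now $\beta=k\sqrt L\,z^{k-1}$ for $z=E_0-E-L/2>0$, so
\[
I_-\le CR^3\iint_{z>0,\ E_0-E\le C/R}\sqrt L\,z^{k-1}dE\,dL\le CR^{3/2-k}.
\]
The interval $]U_0(3R/4),E_0[$ has length at least $c/R$. For $E$ in it and any $L>0$ with $z>0$ we have $0<2(E-U_0)-L/r^2\le C/R$ on $[R/3,R/2]$. So the orbit crosses this region, and $\tau|b_1|\ge cR^{3/2}$. It follows that
\[
I_+\ge cR^3\iint_{z>0,\ E_0-E\le c/R}z^{k-1}dE\,dL\ge cR^{2-k}.
\]
Since $k<1$, we have $I_+>I_-+C_0R$ for large $R$. \prfe

\section{Dynamical instability}

\begin{theorem}\label{instab}
Let $f_0$ be as in Theorem~\ref{growing}, (i) or (ii). There are $\epsilon>0$ and even data $0\le f_n(0)\in C_c^\infty(\R^6)$ of mass $M$ such that
\[
\|f_n(0)-f_0\|_*+\|\nabla U_{f_n(0)}-\nabla U_0\|_2\to0
\]
with $\nu=l$, while the solutions of (\ref{vp}) satisfy
\[
\sup_{t\ge0}\,\inf_{x_0\in\R^3}\|\nabla U_{f_n(t)}-\nabla U_0(\cdot-x_0)\|_2\ge\epsilon,\qquad n\in\mathbb N.
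\]
If $\phi=(Q')^{-1}$ as in Section~5, then also $d(f_n(0),f_0)\to0$.
\end{theorem}

\prf Let $\lambda$ and $h$ be given by Theorem~\ref{growing}, and let $1\ge\delta_n\searrow0$. The function $f_0+\delta_nh\,1_{|h|\le\delta_n^{-1/2}f_0}$ lies between $0$ and $2f_0$. We approximate it in $L^1$, up to an error $o(\delta_n)$, by $L^lq_n$, where the $q_n\in C^\infty_c(\{L>0\})$ are even and nonnegative and have a common bound and a common compact support in $\R^6$. Since $\iint h=0$, a factor $1+o(\delta_n)$ normalizes the mass to $M$. This defines $f_n(0)$, and $h_n:=f_n-f_0$ satisfies
\[
h_n(0)/\delta_n\to h\quad\text{in }L^1(\R^6).
\]
The asserted convergence of the data follows by dominated convergence; for the fields note that $\rho_{f_n(0)}\to\rho_0$ in $L^{6/5}$.

Suppose that the supremum in the theorem tends to zero along a subsequence. The solutions are even, so their fields are as close to $\nabla U_0(\cdot+x_0)$ as to $\nabla U_0(\cdot-x_0)$. This forces the relevant shifts $x_0$ to tend to zero uniformly in $t$, and therefore
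\begin{equation}\label{contra}
\sup_{t\ge0}\|\nabla U_{h_n(t)}\|_2\to0 .
\end{equation}
We show that this is impossible.

\emph{Step 1: the flows converge.} Let $S_n(t,s)$ be the isometry of $L^1$ given by transport along the characteristics of $f_n$ from time $s$ to time $t$. We have
\[
\partial_th_n+v\cdot\nabla_xh_n-\nabla U_{f_n}\cdot\nabla_vh_n=\cA h_n ,
\]
and since $f_0\in W^{1,1}$, this can be integrated along characteristics:
\begin{equation}\label{duh}
h_n(t)=S_n(t,s)h_n(s)+\int_s^tS_n(t,t')\cA h_n(t')\,dt' .
\end{equation}
For $g\in C^1_c(\{L>0\})$ the function $S_0(t)g$ is $C^1$ with compact support, and Duhamel's formula gives
\[
\|S_n(t,s)g-S_0(t-s)g\|_1\le\int_s^t\|\nabla U_{h_n(t')}\cdot\nabla_vS_0(t'-s)g\|_1\,dt' .
\]
By (\ref{contra}), density, and the isometry property,
\begin{equation}\label{flow}
\sup_{g\in\mathcal K}\ \sup_{0\le s\le t\le s+b}\|S_n(t,s)g-S_0(t-s)g\|_1\to0
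\end{equation}
for each compact $\mathcal K\subset L^1$ and each $b>0$.

\emph{Step 2: linearization.} Let $s_n\ge0$ and $N_n>0$ be such that $h_n(s_n)/N_n\to g$ in $L^1$. We claim that $u_n(t):=h_n(s_n+t)/N_n\to S(t)g$ in $L^1$, locally uniformly in $t\ge0$. By (\ref{duh}) and Gronwall's lemma $u_n$ is bounded on $[0,b]$. By Lemma~\ref{compact}, $\cA u_n$ stays in a compact set. So (\ref{flow}) yields
\[
u_n(t)=S_0(t)g+\int_0^tS_0(t-s)\cA u_n(s)\,ds+o(1)
\]
uniformly on $[0,b]$. The function $S(t)g$ solves this equation without the error, and Gronwall's lemma proves the claim.

\emph{Step 3: a spectral gap.} A compact perturbation of the generator does not change the essential growth bound of a semigroup, so that of $S$ is at most $0$. Hence each half plane $\{{\rm Re}\ge\kappa\}$, $\kappa>0$, contains only finitely many spectral values of $-T+\cA$, all of them eigenvalues of finite algebraic multiplicity. If none has real part $\kappa$, then $L^1=X_s\oplus X_u$ with closed invariant subspaces, and for some $\eta>0$ and all $t\ge0$,
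\begin{equation}\label{dich}
\|S(t)g\|_1\le Ce^{(\kappa-\eta)t}\|g\|_1\ \text{ on }X_s,\qquad
\|S(t)g\|_1\ge ce^{(\kappa+\eta)t}\|g\|_1\ \text{ on }X_u;
\end{equation}
cf.\ \cite[Sections~IV.2 and V.3]{EN}. We fix such a $\kappa\in\,]0,\lambda[$.

\emph{Step 4: the contradiction.} Since $\|h_n(t)\|_1\le2M$, the function $e^{-\kappa t}\|h_n(t)\|_1$ attains its maximum over $[0,\infty[$ at some time $t_n$. By Step~2, this function divided by $\delta_n$ converges locally uniformly to $e^{(\lambda-\kappa)t}\|h\|_1$, which is strictly increasing. Hence $t_n\to\infty$. The functions $u_n(t):=h_n(t_n+t)/\|h_n(t_n)\|_1$ satisfy
\[
\|u_n(0)\|_1=1,\qquad\|u_n(t)\|_1\le e^{\kappa t},\quad t\ge-t_n .
\]
Fix an integer $j\ge0$ and $b>0$. For large $n$, (\ref{duh}) and (\ref{flow}) give
\[
\Bigl\|u_n(-j)-\int_0^bS_0(s)\cA u_n(-j-s)\,ds\Bigr\|_1\le e^{-\kappa b}+o(1).
\]
By Lemma~\ref{compact} the integrals lie in a compact set which does not depend on $n$. As $b$ is arbitrary, the sequence $(u_n(-j))_n$ is relatively compact. Along a diagonal subsequence $u_n(-j)\to g_j$ for every $j$, and by Step~2,
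\[
\|g_0\|_1=1,\qquad g_0=S(j)g_j,\qquad\|g_j\|_1\le e^{-\kappa j},\qquad\|S(t)g_0\|_1\le e^{\kappa t},\quad t\ge0 .
\]
By (\ref{dich}), the last bound shows that the component of $g_0$ in $X_u$ vanishes. The component in $X_s$ has norm at most $Ce^{-\eta j}$ for every $j$. Thus $g_0=0$, a contradiction. \prfe

\bigskip\noindent{\bf Final Remarks:}
\begin{itemize}
\item[(a)] We do not claim that the minimizer of $\cD$ at given mass is unique. By Theorem~\ref{global}, however, two different monotone steady states never have the same area function $A$. Since $A$ is conserved by spherically symmetric solutions, this is the uniqueness which matters for stability.
\item[(b)] Theorem~\ref{stab} also covers states with jumps or plateaus, such as the case $k=0$ of (\ref{camm}), and bounded monotone states of infinite extent. The states in Theorem~\ref{growing}(ii) satisfy the hypotheses of \cite{LMR1}, so the symmetry assumption made there is necessary as well, as its authors expected.
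\item[(c)] The behavior under general perturbations is not decided here for $l\le-1/2$, where $f_0\notin W^{1,1}$, for $l>0$, and for the remaining states with $l=0$ and $\gamma>0$. For $l=\gamma=0$ stability is known \cite{GR2}. In view of Theorem~\ref{instab} it is lost as soon as $l$ becomes slightly negative.
\end{itemize}

\end{document}
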